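# A short proof of Bose–Einstein condensation for interacting gases with a one-particle gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauwers, Verbeure and Zagrebnov proved that a homogeneous Bose gas with a superstable pair interaction condenses into the zero mode if the energy of that mode is lowered by a large enough gap. We prove this in three short steps, using Jensen's inequality, the constant wave function and the completion of a square. The proof needs neither the mean-field Bose gas nor optimal stability constants. It works for every integrable superstable potential, in every dimension, and at every temperature and chemical potential. Two independent supplements treat hard cores and improve the original quantitative bound.

## 1. Setting and results

Let $\Lambda=[0,L]^d$ and $V=L^d$. We use periodic boundary conditions and units with $\hbar^2/2m=1$. On the bosonic Fock space, let $N_k=a_k^*a_k$ be the occupation number of the mode $k\in(2\pi/L)\mathbb Z^d$, and put

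$$
N=\sum_kN_k,\qquad T=\sum_k k^2N_k,\qquad U=\sum_{i<j}v(x_i-x_j).
$$

The potential $v$ is even, and the coupling constant $g>0$ of [1, 2] is absorbed into it. We assume throughout that $v$ is *superstable*: there are $A>0$ and $B\ge0$ such that, for all large $L$,

$$
U\ \ge\ \frac{A}{2V}N^2-BN. \tag{S}
$$

The Hamiltonian with gap $\Delta\ge0$ and chemical potential $\mu$ is

$$
H_\Delta=T+U-\mu N-\Delta N_0 .
$$

It is defined by its quadratic form on each $n$-particle space, where the form domain does not depend on $\Delta$. By (S), $H_\Delta\ge T+N-\text{const}$. Hence $Z_\Delta=\operatorname{Tr}e^{-\beta H_\Delta}$ is finite, and the Gibbs state $\langle\cdot\rangle_\Delta$ has a finite mean particle number. Define the pressure and the condensate density by

$$
p_L(\Delta)=\frac{\log Z_\Delta}{\beta V},\qquad 
\rho_0(\Delta)=\liminf_{L\to\infty}\frac{\langle N_0\rangle_\Delta}{V}.
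$$

A lower bound on this $\liminf$ applies to the thermodynamic limit along any sequence of cubes.

The only partition function we compute is a product of geometric series. For $\kappa>0$,

$$
\frac1{\beta V}\log\operatorname{Tr}e^{-\beta(T+\kappa N)}
=-\frac1{\beta V}\sum_k\log\bigl(1-e^{-\beta(k^2+\kappa)}\bigr)\ \longrightarrow\ P(\kappa) \tag{1}
$$

as $L\to\infty$, where

$$
P(\kappa)=-\frac1\beta\int\log\bigl(1-e^{-\beta(k^2+\kappa)}\bigr)\frac{dk}{(2\pi)^d}
\ \le\ P(0)=\frac{\zeta(1+d/2)}{\beta(4\pi\beta)^{d/2}}<\infty .
$$

**Theorem 1.** *Let $d\ge1$, let $v\in L^1(\mathbb R^d)$ be superstable, and put $\alpha=\int v$. For all $\beta>0$, $\mu\in\mathbb R$, $\Delta>0$ and $r>0$,*

$$
\rho_0(\Delta)\ \ge\ r-\frac1\Delta\left(\frac{\alpha r^2}{2}-\mu r+\frac{(\mu+B)^2}{2A}+P(0)\right). \tag{2}
$$

*In particular, for every $\eta>0$ there is a finite $\Delta_{\min}$ such that $\rho_0(\Delta)>\eta$ for all $\Delta\ge\Delta_{\min}$.*

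### Previous work

Lauwers, Verbeure and Zagrebnov announced condensation for large $\Delta$ in [1, Theorem 2] and gave the full proof in [2, Theorem 1.1]. Their proof assumes

$$
d\ge3,\quad v\in L^1\text{ continuous and of positive type},\quad 0\le\hat v(q)\le\hat v(0)=\alpha,\quad \alpha>0,\quad \mu>\alpha\rho_c, \tag{H}
$$

where $\rho_c$ is the critical density of the ideal gas. They also indicate a modification for $d=1,2$. I know of no simpler published proof. Besides convexity of the pressure in $\Delta$, it has four ingredients:

1. the solution of the mean-field Bose gas with and without a gap, including its condensate density and the second moments of its particle numbers;
2. a two-sided comparison with that model through the Bogoliubov inequality;
3. an estimate of the direct and exchange energies in the mean-field Gibbs state;
4. the optimal superstability constants of Lewis, Pulé and de Smedt [3].

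Sütő [4] adapted this convexity method to trapped gases, comparing with the ideal-gas Gibbs state. For ground states, it is a familiar idea that a gap and a trial state together give condensation; see [4, Theorem 2(i)] and Lemm and Siebert [5]. Recent preprints [6] address the much harder gapless problem for dilute repulsive gases at low temperature. Their hypotheses differ from ours, and we do not use them.

### What is new

Our proof dispenses with all four ingredients. Theorem 1 contains the theorem of [1, 2], and it drops continuity, positive type, the condition on $\hat v$, and the restrictions on $\mu$ and $d$.

The individual tools are classical. Step 1 below is the convexity inequality that [1, 2] also use, and we prove it in full. Step 2 is the usual constant trial state. Step 3 is the standard reason why superstable systems have finite pressure [7].

The new observation is that these suffice at every temperature. The reference state of [1, 2] has density of order $\Delta$, so their estimate needs terms of order $\Delta^2$ to cancel exactly. Our trial state does not depend on $\Delta$. All error terms are then independent of $\Delta$, and crude bounds are enough.

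## 2. Proof of Theorem 1

For any orthonormal family $(\psi_j)$ in the form domain of a semibounded Hamiltonian $H$,

$$
\operatorname{Tr}e^{-\beta H}\ \ge\ \sum_j(\psi_j,e^{-\beta H}\psi_j)\ \ge\ \sum_je^{-\beta(\psi_j,H\psi_j)}. \tag{3}
$$

This is Peierls's inequality. The second step is Jensen's inequality for the spectral measure of $\psi_j$.

**Step 1: a gain in pressure forces a condensate.** Let $(\psi_j)$ be an orthonormal eigenbasis of $H_\Delta$ in which each vector has a definite particle number. Let $E_j$ be the eigenvalues, and put $m_j=(\psi_j,N_0\psi_j)$. Apply (3) to $H_0=H_\Delta+\Delta N_0$, and then apply Jensen's inequality with the weights $e^{-\beta E_j}/Z_\Delta$:

$$
Z_0\ \ge\ \sum_je^{-\beta E_j}e^{-\beta\Delta m_j}\ \ge\ Z_\Delta\,e^{-\beta\Delta\langle N_0\rangle_\Delta}.
$$

Equivalently,

$$
\Delta\,\frac{\langle N_0\rangle_\Delta}{V}\ \ge\ p_L(\Delta)-p_L(0). \tag{4}
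$$

**Step 2: the pressure with a gap is large.** Let $\Phi=V^{-n/2}$ be the constant wave function of $n=\lfloor rV\rfloor$ particles. Since $T\Phi=0$ and $N_0\Phi=n\Phi$,

$$
(\Phi,H_\Delta\Phi)=-(\mu+\Delta)n+\frac{n(n-1)}{2V^2}\iint_{\Lambda^2}v(x-y)\,dx\,dy .
$$

By dominated convergence,

$$
\frac1V\iint_{\Lambda^2}v(x-y)\,dx\,dy=\int v(z)\prod_{i=1}^d\Bigl(1-\frac{|z_i|}{L}\Bigr)_+dz\ \longrightarrow\ \alpha .
$$

So (3), applied to the single vector $\Phi$, gives

$$
\liminf_{L\to\infty}p_L(\Delta)\ \ge\ (\mu+\Delta)r-\frac{\alpha r^2}{2}. \tag{5}
$$

**Step 3: the pressure without a gap is bounded.** Let $\kappa>0$. By (S) and completion of the square,

$$
H_0\ \ge\ T+\kappa N+\frac{A}{2V}N^2-(\mu+B+\kappa)N\ \ge\ T+\kappa N-V\frac{(\mu+B+\kappa)^2}{2A}.
$$

By the min–max principle, lowering a Hamiltonian increases its partition function. Use (1) and then let $\kappa\downarrow0$:

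$$
\limsup_{L\to\infty}p_L(0)\ \le\ \frac{(\mu+B)^2}{2A}+P(0). \tag{6}
$$

Inserting (5) and (6) into (4) gives (2). For the last assertion, take $r=2\eta$ and note that the bracket in (2) does not depend on $\Delta$. $\blacksquare$

This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Two consequences

**An explicit gap.** Evaluating (S) in $\Phi$ gives $\alpha r^2/2\ge Ar^2/2-Br$ for all $r>0$, so $\alpha\ge A>0$. Taking $r=(\mu+\Delta)/\alpha$ in (2) shows that $\rho_0(\Delta)>0$ whenever

$$
\Delta\ >\ \sqrt{\frac{\alpha}{A}(\mu+B)^2+2\alpha P(0)}\ -\ \mu .
$$

**Fixed density.** At fixed $\mu$ the total density grows with $\Delta$, both here and in [1, 2]. The argument does not rely on this growth. Fix $\rho>0$ and restrict all traces to $\lfloor\rho V\rfloor$ particles. Step 1 is unchanged, Step 2 holds with $r=\rho$, and Step 3 holds because the restricted trace is smaller. The canonical state does not depend on $\mu$, so we may choose $\mu=A\rho-B$ in (2). The canonical condensate density therefore satisfies

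$$
\rho_0^{\rm can}(\Delta)\ \ge\ \rho-\frac1\Delta\left(\frac{\alpha-A}{2}\rho^2+B\rho+P(0)\right).
$$

Thus the condensate fraction tends to $1$ as $\Delta\to\infty$, at every density and temperature.

## 4. Singular potentials and hard cores

The theorem in [1] is worded for "a superstable two-body potential", although its proof assumes (H). A different trial vector lets us allow arbitrary repulsive singularities at short distance, as in the hard-sphere and Lennard-Jones potentials.

If $v$ takes the value $+\infty$, then $H_\Delta$ acts on the closure of its form domain, and $N_0$ is read as a quadratic form on that space.

**Theorem 2.** *Let $v:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be superstable, and suppose that $J=\int_{|x|\ge R}\max(v,0)\,dx<\infty$ for some $R>0$. For all $\beta>0$ and $\mu\in\mathbb R$ there are $c>0$ and $C<\infty$ such that*

$$
\rho_0(\Delta)\ge c-C/\Delta\qquad\text{for all }\Delta>0 .
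$$

*Proof.* Steps 1 and 3 did not use integrability, so only Step 2 needs replacing.

Fix a smooth $\varphi\ge0$ supported in $(0,R)^d$ with $\|\varphi\|_2=1$. The box contains $M=\lfloor L/(2R)\rfloor^d$ translates $\varphi_1,\dots,\varphi_M$ whose supports are at mutual distance at least $R$. With $\Omega$ the vacuum, put

$$
\Psi_S=\prod_{i\in S}a^*(\varphi_i)\,\Omega,\qquad \Psi=2^{-M/2}\sum_{S\subseteq\{1,\dots,M\}}\Psi_S .
$$

The $\Psi_S$ are unit vectors with disjoint supports in configuration space. Hence $\|\Psi\|=1$, and $N$, $T$ and $U$ have no cross terms between them. This gives

$$
(\Psi,N\Psi)=\frac M2,\qquad(\Psi,T\Psi)=\frac M2\|\nabla\varphi\|_2^2,
$$

$$
(\Psi,U\Psi)=\frac18\sum_{i\ne j}\iint\varphi_i(x)^2\,v(x-y)\,\varphi_j(y)^2\,dx\,dy\ \le\ \frac M8\|\varphi\|_\infty^2\,J .
$$

Moreover, $a_0\Psi_S=V^{-1/2}\|\varphi\|_1\sum_{i\in S}\Psi_{S\setminus\{i\}}$. By the Cauchy–Schwarz inequality,

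$$
(\Psi,N_0\Psi)=\|a_0\Psi\|^2\ \ge\ |(\Psi,a_0\Psi)|^2=\frac{M^2\|\varphi\|_1^2}{4V}.
$$

Since $M/V\to(2R)^{-d}$, inequality (3) gives $\liminf_L p_L(\Delta)\ge c\Delta-C'$, with $c=\frac14(2R)^{-2d}\|\varphi\|_1^2$ and $C'$ independent of $\Delta$. Now apply (4) and (6). $\blacksquare$

## 5. The quantitative bound of Lauwers, Verbeure and Zagrebnov

On the way to their theorem, [1, 2] obtain an explicit lower bound on $\rho_0$. We show that this bound too can be obtained, and improved, without the mean-field gas.

Assume (H). Let $s=-P'(\Delta)$ be the ideal-gas density at chemical potential $-\Delta$, so that $s\le\rho_c=-P'(0+)$. Put $b=v(0)/2$ and $\bar\rho=\limsup_L\langle N\rangle_0/V$. Lemma 1 of [1] states that $\rho_0(\Delta)\ge\ell$, where

$$
\ell=\frac\mu\alpha+\frac{\alpha s^2}{2\Delta}-\frac{\mu+\Delta}{\Delta}\,s-\frac{b\bar\rho}{\Delta}-\rho_c .
$$

This expression contains the optimal stability constants. In this section only, we therefore use the following theorem of [3]: *if $v$ is continuous, integrable and of positive type, with $\alpha>0$, then for every $A\in(0,\alpha)$ inequality (S) holds with $B=v(0)/2$ for all large $L$.*

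**Proposition 3.** *Under (H), $\rho_0(\Delta)\ge\ell+\Delta/(2\alpha)$ for every $\Delta>0$.*

*Proof.* Put $r=(\mu+\Delta)/\alpha-s$, which is positive by (H). In Step 2, use all occupation-number vectors $\Phi_{\mathbf n}$ with $n_0=\lfloor rV\rfloor$ in place of $\Phi$. Write $n=\sum_kn_k$ and

$$
w_L(q)=\int v(z)e^{-iq\cdot z}\prod_{i=1}^d\Bigl(1-\frac{|z_i|}L\Bigr)_+dz .
$$

These functions are real and converge uniformly to $\hat v$, so $\alpha_L:=\sup_qw_L(q)\to\alpha>0$. For large $L$, the direct and exchange terms give

$$
2V(\Phi_{\mathbf n},U\Phi_{\mathbf n})=w_L(0)\,n(n-1)+\sum_{k\ne l}w_L(k-l)\,n_kn_l\ \le\ \alpha_L(2n^2-n_0^2).
$$

Therefore

$$
(\Phi_{\mathbf n},H_\Delta\Phi_{\mathbf n})\le\sum_{k\ne0}(k^2+\Delta)n_k+F,\qquad F=-(\mu+\Delta)n+\frac{\alpha_L}{2V}(2n^2-n_0^2).
$$

Regard the $n_k$ with $k\ne0$ as independent geometric random variables, with weights proportional to $e^{-\beta(k^2+\Delta)n_k}$. By (3) and Jensen's inequality,

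$$
Z_\Delta\ \ge\ e^{-\beta\,\mathbb EF}\prod_{k\ne0}\bigl(1-e^{-\beta(k^2+\Delta)}\bigr)^{-1}.
$$

The mean of $n/V$ tends to $r+s=(\mu+\Delta)/\alpha$, and its variance is $O(1/V)$. Thus $\mathbb EF/V\to-\alpha r^2/2$, and

$$
\liminf_Lp_L(\Delta)\ \ge\ P(\Delta)+\frac{\alpha r^2}2. \tag{7}
$$

Next, $N$ commutes with $H_0$, so Jensen's inequality gives

$$
\operatorname{Tr}e^{-\beta(H_0+bN)}=Z_0\langle e^{-\beta bN}\rangle_0\ \ge\ Z_0\,e^{-\beta b\langle N\rangle_0}.
$$

Bound the left side by (6) at chemical potential $\mu-b$, with $B=b$, and let $A\uparrow\alpha$. This yields

$$
\limsup_Lp_L(0)\ \le\ b\bar\rho+\frac{\mu^2}{2\alpha}+P(0). \tag{8}
$$

Finally, $P(0)-P(\Delta)\le\Delta\rho_c$. Inserting (7) and (8) into (4), we obtain

$$
\Delta\rho_0(\Delta)\ \ge\ \frac{\alpha r^2}{2}-\frac{\mu^2}{2\alpha}-b\bar\rho-\Delta\rho_c\ =\ \Delta\ell+\frac{\Delta^2}{2\alpha}.\qquad\blacksquare
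$$

## References

[1] J. Lauwers, A. Verbeure, V. A. Zagrebnov, *Proof of Bose–Einstein condensation for interacting gases with a one-particle spectral gap*, J. Phys. A **36** (2003), L169–L174; arXiv:math-ph/0205037.

[2] J. Lauwers, A. Verbeure, V. A. Zagrebnov, *Bose–Einstein condensation for homogeneous interacting systems with a one-particle spectral gap*, J. Stat. Phys. **112** (2003); arXiv:math-ph/0303060.

[3] J. T. Lewis, J. V. Pulé, P. de Smedt, *The superstability of pair-potentials of positive type*, J. Stat. Phys. **35** (1984); doi:10.1007/BF01014391.

[4] A. Sütő, *Thermodynamic limit and proof of condensation for trapped bosons*, J. Stat. Phys. **112** (2003); arXiv:cond-mat/0208065.

[5] M. Lemm, O. Siebert, *Bose–Einstein condensation on hyperbolic spaces*, arXiv:2202.01538.

[6] OpenAI, *A density-uniform condensate bound for dilute Bose gases* and *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprints (2026), github.com/openai/math.

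[7] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, New York, 1969.
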